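\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\F{\mathbb{F}} \def\D{\mathbb{D}} \def\A{\mathbb{A}}
\def\vK{\mathit{vK}}

\begin{document}
\title[Asphericity in Kodaira dimension one]{On the asphericity of symplectic $4$--manifolds of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that a symplectic $4$--manifold with trivial canonical class, $b_1>0$ and residually finite fundamental group $G$ is aspherical provided that $H^2(G;\Z[G])=0$. We extend their theorem to Kodaira dimension one: it is enough that the symplectic area of the canonical class can be made small compared with the degree of a finite cover. For virtually RFRS groups we also remove the cohomological hypothesis. In particular, a symplectic $4$--manifold with $K^2=0$ and virtually compact special fundamental group is aspherical if and only if its symplectic form vanishes on $\pi_2$. The proofs use Donaldson invariants of finite covers.
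\end{abstract}
\maketitle

\subsection*{Introduction}
A minimal K\"ahler surface with Kodaira dimension $\kappa\geq 0$ and Euler characteristic zero is aspherical. It is natural to ask how much of this survives for symplectic $4$--manifolds. Recall from \cite{Li06a} that a minimal symplectic $4$--manifold $(M,\omega)$ has $\kappa=0$ if its canonical class $K$ is torsion, and $\kappa=1$ if $K^2=0$ and $K\cdot\omega>0$. Throughout, $M$ is closed and connected, $G=\pi_1(M)$, and $\chi_h=(\chi+\sigma)/4$.

For $\kappa=0$ the starting point is the following result of \cite{Bau08,Li06b}.

\begin{theorem}\label{thm:BL} \textbf{\emph{(Bauer, Li)}} A minimal symplectic $4$--manifold with $\kappa=0$ has $b^+\leq 3$ and $b_1\leq 4$.
\end{theorem}

By applying it to all finite covers, Friedl and Vidussi \cite{FV13} obtained:

\begin{theorem}\label{thm:FV} \textbf{\emph{(Friedl--Vidussi)}} Let $M$ be symplectic with $K=0$ and $b_1>0$. If $G$ is residually finite and $H^2(G;\Z[G])=0$, then $M$ is aspherical.
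\end{theorem}

This paper treats the case $\kappa=1$, where the Betti numbers are unbounded. We replace the vanishing of $K$ by an asymptotic condition.

\begin{definition} Let $M$ be minimal with $\kappa\in\{0,1\}$. Its \emph{virtual canonical area} is
\[ \vK(M)=\inf \frac{K_{\omega'}\cdot[\omega']}{\deg(M'\to M)}, \]
where $M'$ ranges over the connected finite covers of $M$, and $\omega'$ over the symplectic forms on $M'$ that have integral class and induce the given orientation.
\end{definition}

If $\kappa=0$ then $\vK=0$. We will see in Section \ref{sec:examples} that $\vK$ also vanishes if $[\omega]$ is a combination of cup products of classes of degree one, or if $\omega$ vanishes on $\pi_2(M)$ and $G$ is good in the sense of Serre. Our first result needs no finiteness condition on $G$. As usual, $vb_1$ is the supremum of $b_1$ over finite covers.

\begin{theorem}\label{thm:hur} Let $M$ be minimal with $\kappa=1$ and $\vK(M)=0$. Then $\chi(M)=\sigma(M)=0$. If moreover $vb_1(M)\geq 3$, then the Hurewicz map $\pi_2(M')\to H_2(M';\F_2)$ is zero for every finite cover $M'$.
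\end{theorem}

The main result contains Theorem \ref{thm:FV} as the case $K=0$.

\begin{theorem}\label{thm:main} Let $M$ be a minimal symplectic $4$--manifold with $\kappa\in\{0,1\}$ and $\vK(M)=0$. Assume that $G$ is infinite and residually finite. Then the $L^2$--Betti numbers of $M$ vanish, and $M$ is aspherical in each of the following cases:
\begin{enumerate}
\item $H^2(G;\Z[G])=0$;
\item $G$ is virtually RFRS and is not virtually $\Z^2$.
\end{enumerate}
\end{theorem}

The condition in (1) is also necessary for asphericity, by Poincar\'e duality. In (2) it is part of the conclusion. The class of RFRS groups was introduced by Agol \cite{Ag08} and contains the subgroups of right-angled Artin groups.

\begin{corollary}\label{cor:main} Let $(M,\omega)$ be a symplectic $4$--manifold with $K^2=0$. Assume that $G$ is virtually compact special, or that $G$ is good and residually finite with $H^2(G;\Z[G])=0$. Then $M$ is aspherical if and only if $\omega$ vanishes on $\pi_2(M)$.
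\end{corollary}

Gompf \cite{Go98} constructed symplectic $4$--manifolds with $\omega|_{\pi_2}=0$ and $\pi_2\neq 0$. By the corollary, for these groups all such examples must have $\kappa=2$. The recent preprint \cite{OAI26} on the Singer conjecture goes in the other direction, since it assumes asphericity and deduces $b_1^{(2)}=0$. We do not use it.

The statement one would like is that every minimal symplectic $4$--manifold with $\kappa\geq 0$ and $\chi=0$ is aspherical. We do not prove this. Our argument leaves open whether $\chi=0$ forces $\vK=0$ when $\kappa=1$, and whether the assumptions on $G$ in Theorem \ref{thm:main} can be dropped.

We follow \cite{FV13} in combining L\"uck's approximation theorem with a theorem of Eckmann. Theorem \ref{thm:BL} is replaced by the exact computation of one Donaldson invariant, whose degree is bounded linearly by $K\cdot\omega$. Its divisibility by powers of $2$ limits the homology of finite covers. Its nonvanishing produces instantons of small energy, and these rule out essential spheres.

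Several ideas here have earlier sources. The value of the leading Donaldson coefficient is the one predicted by Witten \cite{Wi94}. Its nonvanishing is due to Sivek \cite{Si15}, who also used Lefschetz fibrations and fiber sums. Ruberman and Saveliev \cite{RS05} used the action of $H^1(X;\F_2)$ on moduli spaces to obtain divisibility. Making a class divisible in a cover is Pardini's trick \cite{Pa05}, and the last step in the proof of Theorem \ref{thm:hur} is in the spirit of Gromov's K--area \cite{Gr96}.

\section{Manifolds of vanishing virtual canonical area}

The Kodaira dimension depends only on the oriented diffeomorphism type \cite{Li06a} and is preserved by finite covers \cite[Proposition 2.10]{LZ11}. Since $K^2=2\chi+3\sigma$, every pair $(M',\omega')$ in the definition of $\vK(M)$ is minimal and has the same Kodaira dimension as $M$. Pulling $\omega'$ back to a further cover does not change the ratio in that definition. Hence the condition $\vK=0$ passes to finite covers.

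\subsection{Examples}\label{sec:examples}
We use only one property of a good group $Q$: every class in $H^2(Q;\Z/m)$ vanishes on some subgroup of finite index.

\begin{lemma}\label{lem:ex} Let $M$ be minimal with $\kappa=1$. Then $\vK(M)=0$ in each of the following cases:
\begin{enumerate}
\item $[\omega]$ is pulled back from $H^2(Q;\R)$ by a homomorphism from $G$ to a finitely presented good group $Q$, for instance $Q=\Z^r$;
\item $b^+=1$ and $K\cdot(a\cup b)\neq 0$ for some $a,b\in H^1(M;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) After perturbing and scaling $\omega$, we may assume that $[\omega]$ comes from $H^2(Q;\Z)$. For each $m$ it becomes divisible by $m$ on some finite cover. The form $\omega/m$ on that cover gives $\vK(M)\leq K\cdot\omega/m$.

(2) From $0=K^2=9-4b_1-b^-$ we get $b_1=2$ and $\chi=\sigma=0$. We may take $a$ primitive and $K\cdot(a\cup b)>0$. Cup product with $a$ is injective on $H^1(M;\Q)/\langle a\rangle$, so the first cohomology with coefficients twisted by $t^a$ vanishes for all but finitely many $t\in\C^*$. For large primes $p$, the $p$--fold cyclic cover $M_p$ defined by $a$ therefore has $b_1=2$ and $b^+=1$.

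On $M_p$ the class $h=K+(a/p)\cup b$ is integral and has positive square. By Li and Liu \cite{LL01}, on a minimal manifold with $b^+=1$ every class of positive square is symplectic, and the canonical class is unique up to sign. The number $K\cdot h$ on $M_p$ equals $K\cdot(a\cup b)$ on $M$, so it does not depend on $p$.
\end{proof}

For example, (1) applies to every symplectic manifold with $\kappa=1$ and the rational cohomology ring of $\Sigma_g\times T^2$, $g\geq 1$.

Neither $\vK=0$ nor $K^2=0$ can be omitted from our results. Gompf \cite{Go95} gives spin symplectic manifolds with $K^2=0$, $\chi>0$ and $G=\Z^4$. A double cover of an abelian surface, branched along a smooth ample curve, has $G=\Z^4$, $\chi>0$ and a K\"ahler class pulled back from the torus. None of these manifolds is aspherical.

\subsection{Donaldson invariants}
Let $X$ be a closed oriented $4$--manifold with $b^+>1$, and let $w\in H^2(X;\F_2)$. We use the Donaldson invariants
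\[ D^w_X:\A(X)=\mathrm{Sym}(H_0(X)\oplus H_2(X))\otimes\Lambda H_1(X)\longrightarrow\C \]
of \cite{KM95}, defined with the determinant-one gauge group. A class $y\in H_i(X)$ has degree $4-i$ and corresponds to $-\frac14p_1/y$. A monomial of degree $d$ is evaluated on the moduli space of $SO(3)$ instantons with $w_2=w$ and charge $k$, where $d=8k-6\chi_h$. We write $x$ for the class of a point and put $\D^w_X(z)=D^w_X((1+x/2)z)$.

We do not assume that $w$ has an integral lift. A lift serves only to fix orientations, and overall signs will not matter; see \cite{KM11} for moduli spaces and cobordism maps in this generality. Of the following standard facts, only (D2) is used for classes $w$ that do not lift.

\smallskip
\noindent\textbf{(D1)} \cite{KM95,FS96,FS97} Let $X$ be simply connected. If $X$ contains a surface of genus $2$ and square $2$, then it has simple type. If $X$ has simple type, then for $h\in H_2(X)$
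\[ \D^w_X(e^h)=e^{h^2/2}\sum_c(-1)^{(w^2+c\cdot w)/2}a_c\,e^{c\cdot h}. \]
The sum is over finitely many characteristic classes $c$, the basic classes. They satisfy $2g(\Sigma)-2\geq\Sigma^2+|c\cdot\Sigma|$ for embedded surfaces of positive square. The elliptic surface $E(n)$, $n\geq2$, with fiber $f$, has simple type and $\sum a_ce^c=\sinh^{n-2}f$. A blow-up with exceptional class $E$ multiplies the series by $\pm e^{-(E\cdot h)^2/2}$ times $\cosh(E\cdot h)$ or $\sinh(E\cdot h)$, according as $w\cdot E$ is even or odd.

\smallskip
\noindent\textbf{(D2)} \cite{Do02,KM11} For a connected surface $R$ of genus $g\geq1$, let $I(R)$ be the $\Z/8$--graded instanton homology of $S^1\times R$ over $\C$, with $w$ dual to $S^1$. The algebra $\A(R)$ acts on it. Suppose that $X$ is cut along such hypersurfaces and that $z$ is represented away from them. Then $D^w_X(z)$ is the composite of the maps defined by the pieces.

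\smallskip
\noindent\textbf{(D3)} \cite{Mu99}, \cite[Section 7]{KM10} The simultaneous eigenvalues of $(R,x)$ on $I(R)$ are $(2j\,i^r,(-1)^r2)$ with $0\leq j\leq g-1$ and $0\le r\le3$. The generalized eigenspace for $(2g-2,2)$ is a line. For $g=1$ the space $I(R)$ has dimension $2$.

\smallskip
\noindent\textbf{(D4)} \cite{Mu99} Put $\theta=\sum_{i=1}^g y_iy_{i+g}$ for a symplectic basis $y_i$ of $H_1(R)$. Put $\alpha=2R$, $\beta=-4x$ and $\gamma=-2\theta$. Define $\zeta^\pm_0=1$, $\zeta^\pm_r=0$ for $r<0$, and
\[ \zeta^\pm_{r+1}=\alpha\zeta^\pm_r+r^2\big(\beta\pm(-1)^r8\big)\zeta^\pm_{r-1}+2r(r-1)\gamma\zeta^\pm_{r-2}. \]
Then $I(R)=I^+\oplus I^-$, and $\zeta^\pm_r$ annihilates $I^\pm$ for all $r\geq g$. Here $I^\pm$ are the eigenspaces of the involution of degree $4$. Mu\~noz treats $I^+$, and multiplying degree $d$ by $e^{\pi id/4}$ gives the statement for $I^-$.

\smallskip
Because $b_1$ will be large, the action of $R$ need not be semisimple, even where $x=2$. The next lemma corrects this.

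\begin{lemma}\label{lem:ss} Let $\eta=R+\theta/16$. There is a polynomial $p$ with distinct integer roots such that, as an operator on $I(R)$, $p(\eta)$ equals $x-2$ times a polynomial in $R$, $x$, $\theta$.
\end{lemma}

\begin{proof} Fix a sign and set $\beta=-8$. Work in the quotient of $\C[\alpha,\gamma]$ by $\gamma^{g+1}$ and the $\zeta^\pm_r$ with $r\geq g$. There $\sum\zeta^\pm_rt^r/r!$ is a polynomial in $t$. Write it as $U+V$, where $U$ is the even part for the sign $+$ and the odd part for the sign $-$. With $B=\alpha+2\gamma t^2$, the recursion reads
\[ U'+16t(tU)'=BV,\qquad V'=BU. \]
Put $t=\frac14\sinh\tau$ and $W=U\cosh\tau+V$. Then $dW/d\tau=BW/4$ and $W(0)=1$. Since $B=2\eta+\frac{\gamma}{16}\cosh2\tau$, we get
\[ e^{\tau\eta/2}=W\exp\big(-\tfrac{\gamma}{128}\sinh2\tau\big). \]
As $\gamma$ is nilpotent, the right side is a finite sum $\sum e_je^{j\tau}$. Only odd $j$ occur for the sign $+$, and only even $j$ for the sign $-$. Differentiating gives $(\eta-2j)e_j=0$, and $\sum e_j=1$. So $\eta$ is a root of $p^\pm(y)=\prod_j(y-2j)$. By (D4), $p=p^+p^-$ has the required property.
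\end{proof}

For the next two lemmas, suppose that $X$ contains a torus $T_1$ of square zero with $\pi_1(T_1)\to\pi_1(X)$ trivial, and a sphere $S_1$. We call $w$ \emph{admissible} if it is odd on both.

\begin{lemma}\label{lem:blow} Let $w$ be admissible. Let $z$ be a polynomial in $x$, in $H_1(X)$, and in classes orthogonal to $T_1$. Then $\D^w_X((x-2)z)=0$. If $\widehat X$ is the blow-up of $X$ at $q$ points and $\widehat w=w+E_1+\dots+E_j$, then
\[ \D^{\widehat w}_{\widehat X}\big(z\,e^{-t(E_1+\dots+E_q)}\big)=\pm\, e^{-qt^2/2}\sinh^jt\,\cosh^{q-j}t\;\D^w_X(z). \]
\end{lemma}

\begin{proof} Represent $z$ away from $T_1\times D^2$, and blow up inside $T_1\times D^2$. By (D3), $1+x/2$ maps $I(T_1)$ onto the line on which $x=2$. By (D2) this proves the first claim. It also shows that the two sides of the second differ by a universal factor. We read off the factor from the $K3$ surface, using (D1).
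\end{proof}

Let $\A_\Z$ be the subring of $\A(X)$ generated by the classes $4y$ with $y$ integral.

\begin{lemma}\label{lem:div} If $w$ is admissible and has an integral lift, then $D^w_X(\A_\Z)\subset 2^b\Z$, where $b=b_1(X;\F_2)$.
\end{lemma}

\begin{proof} Fix a product of generators, evaluated in charge $k$. Choose a metric in which a neighborhood of $T_1$ is close to the product of a fixed torus and a disc of very large area.

We claim that every instanton with $w_2=w$ and charge at most $k$ has holonomy $SO(3)$ on every ball. Otherwise, by unique continuation \cite[Lemma 4.3.21]{DK90}, it is flat or preserves a real line subbundle. It is not flat, because $w\cdot S_1\neq0$. A real line bundle is trivial near $T_1$, so there the instanton would reduce to a circle connection of odd degree on each parallel torus. Its energy would then be at least a fixed multiple of the area of the disc. This contradicts the bound on the charge.

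For a generic metric of this kind, the moduli spaces of charge at most $k$ are therefore regular \cite[Section 2]{KM95}. The quotient of the full $SO(3)$ gauge group by the determinant-one gauge group is $H^1(X;\F_2)$, and it acts freely on them.

The invariant is a signed count of the instantons lying on generic integral cycles dual to the classes $p_1/y$. These cycles are pulled back from spaces of connections on neighborhoods of representatives of the $y$. By the claim, all instantons involved restrict to connections with trivial stabilizer in the full gauge group. So we may choose the cycles in the quotients by that group. The finite set being counted is then a union of free $H^1(X;\F_2)$--orbits.

The configuration space is connected, so each group element preserves or reverses the orientation everywhere. If one reverses it, the count is zero. Otherwise the count is divisible by $2^b$.
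\end{proof}

\subsection{Lefschetz fibrations}
In this subsection, a \emph{fibration} is a Lefschetz fibration over $S^2$ of fixed genus $g\geq5$, with nonseparating vanishing cycles and a chosen section. We denote the fiber by $F$ and take $w\cdot F=1$.

\begin{proposition}\label{prop:top} Let $Z$ be a fibration with $b^+>1$. The coefficient of $e^{(2g-2)t}$ in the exponential polynomial $\D^w_Z(e^{tF})$ is the constant $\pm2^{2+K_Z^2-\chi_h(Z)}$.
\end{proposition}

\begin{proof} By (D2) and (D3) the coefficient is a constant; call its absolute value $a(Z,w)$. For any fibration, the complement of two fibers is a cobordism from $S^1\times F$ to itself. It acts on the line in (D3) by a scalar, whose absolute value we call $\lambda(Z,w)$. By (D2), $\lambda$ is multiplicative under fiber sums, twisted or not. When $b^+>1$ we also have $a=c_g\lambda$, for a constant $c_g$ depending only on $g$.

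\emph{Step 1: three models.} For $m=0,1,2$ put $n=g+1-2m$. View $E(n)$ as a double cover of $\mathbb{P}^1\times\mathbb{P}^1$ branched along a smooth curve of bidegree $(4,2n)$ \cite[Section 7.3]{GS99}. The two rulings lift to the elliptic fiber $f$ and to a curve $C$ of genus $n-1$, with $C\cdot f=2$.

Pull back a generic pencil downstairs to a pencil in the class $C+mf$, and blow up its $4m$ base points. After separating the critical values we obtain a Lefschetz fibration $Z_m$ of genus $g$. Its vanishing cycles lie over arcs joining two branch points, or over circles enclosing four of the $2g+2$ branch points. So they are nonseparating.

For $m>0$ an exceptional sphere is a section of square $-1$. The fibration $Z_0$ is the double of the hyperelliptic fibration on a rational surface, so it has a section of square $-2$. By (D1), $a(Z_m,w)=2^{2-n-4m}$ for all $w$. This is the claimed value.

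In the untwisted double $Z_0\#Z_0$, two thimbles of a vanishing cycle form a sphere of square $-2$. A curve meeting that cycle once sweeps out a torus in the neck. The sphere and two copies of the torus smooth to a surface of genus $2$ and square $2$. Hence $Z_0\#Z_0$ has simple type, and so does every $Z\#Z_0\#Z_0$; these manifolds are simply connected.

Mu\~noz's formula for simply connected fiber sums of simple type \cite{Mu97} gives $a(Z_0\#Z_0)=2^{7g-9}a(Z_0)^2$. Thus $c_g=2^{9-7g}$. We must therefore prove that
\begin{equation}\label{eq:lam} \lambda=2^{v-u},\qquad\text{where } u=\chi_h+g-1,\quad v=K^2+8(g-1). \end{equation}

\emph{Step 2: $\lambda$ does not depend on $w$.} By multiplicativity we may replace $Z$ by $Z\#Z_0\#Z_0$, to which (D1) applies. Let $c$ be a basic class with $c\cdot F=2g-2=K\cdot F$.

If $y$ is a rational class with $y\cdot F>0$, then $F+\epsilon y$ is a symplectic class with canonical class $K$ for small rational $\epsilon>0$ \cite[Section 10.2]{GS99}. A multiple of it is represented by a symplectic surface \cite{Do96}. The adjunction inequality then gives $(K-c)\cdot y\geq0$.

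As $y$ is arbitrary, $K-c$ is a multiple of $F$. The multiple is even, because both classes are characteristic and $F$ is primitive. So the relative signs of these classes $c$ in (D1) depend only on $w\cdot F$, as required.

\emph{Step 3: stabilization.} Let $e$ be the square of the section. The triple $(u,v,e)$ is additive under fiber sums. Auroux \cite{Au05} constructs a fibration $Z^*$ such that any two fibrations with the same triple become isomorphic after summing with enough copies of $Z^*$.

We check that $\lambda(Z^*)\neq0$. Describe fibrations by positive factorizations of powers of the boundary twist. For each of the $N$ letters of $Z^*$, take a conjugate of the word of $Z_0$ containing that letter, and concatenate these words. Hurwitz moves bring the chosen letters to the front. This exhibits a twisted sum of $N$ copies of $Z_0$ as $Z^*\#Z'$ for some fibration $Z'$. Hence $\lambda(Z^*)\lambda(Z')=\lambda(Z_0)^N\neq0$.

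It follows that $\lambda$ depends only on $(u,v,e)$. The triples of the three models are
\[ (2g,\,8g-8,\,-2),\qquad(2g-2,\,8g-12,\,-1),\qquad(2g-4,\,8g-16,\,-1). \]
They form a basis of $\Q^3$, because $g\neq2$. Given $Z$, some sum of at least one copy of $Z$ and of models therefore has the same triple as a sum of models. Both sides of \eqref{eq:lam} are multiplicative, and they agree on the models. So they agree on $Z$.
\end{proof}

\subsection{An invariant of low degree}\label{sec:low}
Let $(M,\omega)$ be minimal with $\kappa=1$ and $b^+>1$, and let $[\omega]$ be integral. By Taubes \cite{Ta96}, $K$ is represented by an embedded symplectic surface. A component of genus $g$ has square $g-1$. Minimality and $K^2=0$ force each component to be a torus of square zero. So there is a symplectic torus $T$ with
\[ T^2=0,\qquad \omega(T)\leq K\cdot\omega. \]

Fix any such $T$. Take an elliptic $K3$ surface with irreducible fibers, fiber class $f$ and section $s$, and give it the K\"ahler class $\omega(T)(s+3f)$. Let $X$ be the symplectic sum of $M$ and this surface along $T$ and $f$ \cite{Go95}.

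We can arrange that $h=[\omega_X]$ is integral. Indeed, the prequantum line bundles of the two summands differ on $T$ by a flat bundle, and composing the gluing map with a translation of $T$ removes the difference.

The complement of $f$ in the $K3$ surface is simply connected. Away from $f$ and $s$ it contains a rim torus $T_1$ of square zero, and a sphere $S_1$ of square $-2$ meeting $T_1$ once \cite[Section 3.1]{GS99}. Thus $h\cdot T_1=0$, the class $T_1+S_1$ is admissible, and
\begin{gather*} K_X^2=0,\qquad \chi_h(X)=\chi_h(M)+2,\qquad b_1(X;\F_2)\geq b_1(M;\F_2)-2,\\ \ell:=K_X\cdot h=K\cdot\omega+2\omega(T)\leq 3K\cdot\omega. \end{gather*}
Put $L=2\ell+4$.

\begin{proposition}\label{prop:low} For every admissible $w\in H^2(X;\F_2)$ there is an element $z\in\A_\Z$, all of whose terms have degree at most $6L+4$, such that
\[ D^w_X(z)=\pm\,2^{8L+4-\chi_h(X)}\,L!. \]
\end{proposition}

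\begin{proof} Represent $h$ by a connected surface of positive genus. Let $\theta$ be the corresponding element from (D4), and put $\eta=h+\theta/16$ and $q=h^2$. For $m\geq0$ consider the power series
\[ \Phi_m(t)=\sinh(2t)\,e^{-qt^2/2}\,\D^w_X(\theta^me^{t\eta}). \]

We first show that $\Phi_m$ is a Laurent polynomial in $e^t$. Blow up $q$ points on the surface, so that its proper transform $R$ has square zero. Choose $\widehat w$ as in Lemma \ref{lem:blow}, with $j+w\cdot h$ odd, so that $\widehat w\cdot R=1$.

By (D2) and Lemmas \ref{lem:ss} and \ref{lem:blow}, the series $\D^{\widehat w}_{\widehat X}(\theta^me^{t(R+\theta/16)})$ is annihilated by $p(d/dt)$. So it is a Laurent polynomial in $e^t$. By Lemma \ref{lem:blow} it equals
\[ \pm\sinh^jt\,\cosh^{q-j}t\;e^{-qt^2/2}\,\D^w_X(\theta^me^{t\eta}). \]
As $j$ runs through the allowed values, the factors $\sinh^jt\cosh^{q-j}t$ generate an ideal of $\C[e^{\pm t}]$ that contains $\sinh2t$. This proves the assertion.

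Write $\Phi_0=\sum b_je^{jt}$. Since $\theta$ is nilpotent,
\[ \sinh(2t)\,e^{-qt^2/2}\,\D^w_X(e^{th})=\sum_m\frac{(-t/16)^m}{m!}\Phi_m(t)=\sum_jP_j(t)e^{jt}, \]
where the $P_j$ are polynomials with $P_j(0)=b_j$.

By Donaldson \cite{Do99} and Smith \cite{Sm01}, $X$ has a Lefschetz pencil with irreducible fibers in the class $Nh$, for some large $N$. Blowing up its $q'=N^2q$ base points gives a fibration $Z$ with $2g-2=q'+N\ell$. Extend $w$ to $Z$ so that it is odd on $F$ and on $\epsilon\in\{0,1\}$ of the exceptional spheres. Lemma \ref{lem:blow} gives
\[ \sinh(2Nt)\,\D^w_Z(e^{tF})=\pm\sinh^\epsilon t\,\cosh^{q'-\epsilon}t\,\sum_jP_j(Nt)e^{jNt}. \]
Compare the extreme exponents on the two sides. By (D3), $P_j=0$ for $|j|>\ell+2$. By Proposition \ref{prop:top}, with $K_Z^2=-q'$, we get $P_{\ell+2}=\pm2^{1-\chi_h(X)}$. Therefore
\[ \Big(\prod_{j=-\ell-2}^{\ell+1}\big(\tfrac{d}{dt}-j\big)\Phi_0\Big)(0)=L!\,b_{\ell+2}=\pm2^{1-\chi_h(X)}L!. \]
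All derivatives of $\sinh(2t)e^{-qt^2/2}$ at $0$ are integers. So the left side equals $\D^w_X(P(\eta))$ for some $P\in\Z[y]$ of degree at most $L$. Since $2^8\eta\in\A_\Z$, we can take $z=(8+4x)\,2^{8L}P(\eta)$.
\end{proof}

\subsection{Constraints on finite covers}
We now apply Proposition \ref{prop:low} twice. The first application takes the place of Theorem \ref{thm:BL}. We make no attempt to optimize constants.

\begin{lemma}\label{lem:growth} Let $(M,\omega)$ be minimal with $\kappa\in\{0,1\}$ and $[\omega]$ integral. Put $B=54K\cdot\omega+40$. Then $b_1(M)\leq2B$ and $b_2(M)\leq12B$.
\end{lemma}

\begin{proof} We claim that $b_1+\chi_h\leq B$. For $\kappa=0$ this follows from Theorem \ref{thm:BL}. For $b^+=1$ it follows from $0=K^2=9-4b_1-b^-$.

In the remaining case, apply Proposition \ref{prop:low} and Lemma \ref{lem:div} with $w=T_1+S_1$. The exponent of $2$ in $L!$ is at most $L$, so
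\[ b_1(M)+\chi_h(M)\leq b_1(X;\F_2)+\chi_h(X)\leq9L+4\leq B. \]

Since $K^2=0$, we have $b^-=10\chi_h+b_1-1\geq0$ and $b_2=12\chi_h+2b_1-2$. The first relation gives $\frac9{10}b_1\leq b_1+\chi_h\leq B$. The second gives $b_2\leq12B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hur}] For $(M',\omega')$ as in the definition of $\vK$ we have $K_{\omega'}\cdot\omega'\geq1$. Lemma \ref{lem:growth} therefore bounds $|\chi(M')|$ by a universal multiple of $K_{\omega'}\cdot\omega'$. Dividing by the degree gives $\chi(M)=0$, and then $\sigma(M)=0$ because $K^2=0$.

Suppose that $vb_1\geq3$ and that some Hurewicz map is nonzero. Replacing $M$ by a finite cover, we may assume that $b_1(M)\geq3$, and that $w\in H^2(M;\F_2)$ is nonzero on a smooth map $S^2\to M$. Every finite cover then has $b^+=b_1-1>1$.

Fix a metric on $M$. Extend the sphere to a family $\Sigma:S^2\times\Delta\to M$, with $\Delta$ a closed ball, which is a submersion in the $\Delta$ direction. The push-forward of the measure on $S^2\times\Delta$ then has bounded density.

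Any connection $A$ on the nontrivial $SO(3)$ bundle over $S^2$ has $\int|F_A|$ bounded below by a universal positive constant. Indeed, the holonomies around a sweep-out by circles form an essential loop in $SO(3)$, and its length is controlled by $\int|F_A|$.

Let $M'\to M$ be a cover of degree $n$. Let $U\subset M'$ be an open set containing at least $n/2$ of the $n$ lifts of $\Sigma$. Integrating over $\Delta$ and summing over these lifts gives $\int_U|F_A|\geq\mathrm{const}\cdot n$ for every connection $A$ on $U$ with $w_2=w$. By Cauchy--Schwarz,
\begin{equation}\label{eq:gap} \int_U|F_A|^2\geq\epsilon n, \end{equation}
where $\epsilon>0$ depends only on $M$, its metric and $\Sigma$.

Given $\delta>0$, choose $(M_1,\omega_1)$ with $K_{\omega_1}\cdot\omega_1<\delta\deg(M_1\to M)$. Let $T\subset M_1$ be a torus as in Section \ref{sec:low}. Since $b_1(M_1)\geq3$, some epimorphism $\pi_1(M_1)\to\Z$ vanishes on $\pi_1(T)$. Let $(M',\omega')$ be the corresponding cyclic cover of large order, let $n$ be its degree over $M$, and lift $T$ homeomorphically to $M'$.

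The number of lifts of $\Sigma$ that meet a tubular neighborhood of this torus is bounded independently of $n$. So \eqref{eq:gap} holds on the complement $U$ of the neighborhood.

Form $X$ from $M'$ and $T$ as in Section \ref{sec:low}, with a metric extending that of $U$. Choose a class on the $K3$ surface that is odd on $T_1$ and $S_1$ and takes the value $w\cdot T$ on $f$. It glues with $w|_U$ to an admissible class on $X$.

Here $\chi_h(X)=2$. By Proposition \ref{prop:low}, $X$ carries an instanton with this $w_2$ and with charge $k$ satisfying
\[ 8k\leq6L+16\leq36\,\delta n+40. \]
Otherwise, by Uhlenbeck compactness, all the relevant moduli spaces would be empty for nearby generic metrics. The energy of the instanton is $8\pi^2k$. For $\delta$ small and $n$ large this contradicts \eqref{eq:gap}.
\end{proof}

\section{The homotopy type}

We use the following two results.

\begin{theorem}\label{thm:eck} \textbf{\emph{(Eckmann \cite{E97})}} Let $M$ be a closed oriented $4$--manifold whose $L^2$--Betti numbers vanish. If $H^2(G;\Z[G])=0$ and $G$ is not virtually cyclic, then $M$ is aspherical.
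\end{theorem}

\begin{theorem}\label{thm:HK} \textbf{\emph{(Hillman--Kochloukova \cite{HK07})}} Let $M$ be a closed oriented $4$--manifold with $\chi(M)=0$ and $G=\nu\rtimes\Z$, where $\nu$ is finitely generated. Then the infinite cyclic cover $M_\nu$ satisfies Poincar\'e duality of dimension $3$ with all local coefficients.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}] Choose pairs $(M_i,\omega_i)$ for which the ratio in the definition of $\vK(M)$ tends to zero. As $G$ is residually finite, we may pass to further covers and assume that the $\pi_1(M_i)$ form a nested chain of normal subgroups with trivial intersection. As $G$ is infinite, the degrees $n_i$ tend to infinity.

Lemma \ref{lem:growth} gives $b_j(M_i)/n_i\to0$ for all $j$. By L\"uck's theorem \cite{Lu94}, the $L^2$--Betti numbers of $M$ vanish. In particular $\chi(M)=0$, so $b_1=1+b_2/2>1$ and $G$ is not virtually cyclic. Case (1) now follows from Theorem \ref{thm:eck}.

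In case (2) we may pass to finite covers, so assume that $G$ is RFRS. This means that there is a chain of finite index normal subgroups $G_i$, with trivial intersection, such that the kernel of $G_i\to H_1(G_i;\Q)$ lies in $G_{i+1}$.

If $vb_1(G)$ is finite, these kernels are eventually equal, hence trivial. Then $G$ is virtually $\Z^r$ with $r\geq3$, and case (1) applies. So assume that $vb_1(G)=\infty$. Then $\kappa=1$ by Theorem \ref{thm:BL}.

Kielak \cite{Ki20} proved that an infinite, finitely generated RFRS group with $b_1^{(2)}=0$ has a finite index subgroup of the form $\nu\rtimes\Z$ with $\nu$ finitely generated. We may assume that $G$ itself has this form. Theorem \ref{thm:HK} gives
\[ \pi_2(M)=H_2(M_\nu;\Z[\nu])\cong H^1(\nu;\Z[\nu]). \]

Suppose that this group is nonzero. By Stallings' theorem, $\nu$ splits over a finite subgroup. As $\nu$ is residually finite, it has a finite index subgroup that is infinite cyclic or a nontrivial free product $H_1*H_2$. In the second case, consider the kernel of the map to a product of nontrivial finite quotients of $H_1$ and $H_2$; it has $\Z$ as a free factor.

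So in either case some finite index subgroup of $\nu$ has the form $\langle y\rangle*H$ with $y$ of infinite order. This subgroup is preserved by a power of the monodromy. After passing to a finite cover once more, we may assume that $\nu=\langle y\rangle*H$.

The homomorphism $\nu\to\F_2$ with $y\mapsto1$ and $H\mapsto0$ lifts to a derivation $\nu\to\Z[\nu]$. By naturality of duality, the corresponding nonzero class in $H_2(M_\nu;\F_2)$ comes from $\pi_2(M)$.

The group $H_2(M_\nu;\F_2)\cong H^1(\nu;\F_2)$ is finite, so a power of the monodromy acts trivially on it. By the Wang sequence it injects into $H_2(M';\F_2)$ for a finite cyclic cover $M'$. This contradicts Theorem \ref{thm:hur}.

Thus $\pi_2(M)=0$. Since $H^2(G;\Z[G])$ injects into $H^2(M;\Z[G])\cong\pi_2(M)$, case (1) shows that $M$ is aspherical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] If $M$ is aspherical, then $\omega$ vanishes on $\pi_2(M)=0$.

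Conversely, suppose that $\omega$ vanishes on $\pi_2(M)$. Then $M$ contains no symplectic sphere, so it is minimal and neither rational nor ruled. As $K^2=0$, we have $\kappa\in\{0,1\}$. The class $[\omega]$ comes from $H^2(G;\R)$, and its square is nonzero. So $G$ is infinite and is not virtually $\Z^2$.

Virtually compact special groups are residually finite, virtually RFRS \cite{Ag08} and good \cite{MZ16}. Under either assumption on $G$, Lemma \ref{lem:ex} gives $\vK(M)=0$ when $\kappa=1$, and this is automatic when $\kappa=0$. Theorem \ref{thm:main} now applies.
\end{proof}

\begin{thebibliography}{OAI26}
\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).
\bibitem[Au05]{Au05} D. Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. 9 (2005).
\bibitem[Bau08]{Bau08} S. Bauer, \emph{Almost complex 4-manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008).
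\bibitem[Do96]{Do96} S. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[Do99]{Do99} S. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999).
\bibitem[Do02]{Do02} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Univ. Press, 2002.
\bibitem[DK90]{DK90} S. Donaldson, P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.
\bibitem[E97]{E97} B. Eckmann, \emph{4-manifolds, group invariants, and $l_2$-Betti numbers}, Enseign. Math. 43 (1997).
\bibitem[FS96]{FS96} R. Fintushel, R. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. 143 (1996).
\bibitem[FS97]{FS97} R. Fintushel, R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).
\bibitem[FV13]{FV13} S. Friedl, S. Vidussi, \emph{On the topology of symplectic Calabi--Yau 4-manifolds}, J. Topol. 6 (2013).
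\bibitem[Go95]{Go95} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[Go98]{Go98} R. Gompf, \emph{Symplectically aspherical manifolds with nontrivial $\pi_2$}, Math. Res. Lett. 5 (1998).
\bibitem[GS99]{GS99} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem[Gr96]{Gr96} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Progr. Math. 132 (1996).
\bibitem[HK07]{HK07} J. Hillman, D. Kochloukova, \emph{Finiteness conditions and $PD_r$-group covers of $PD_n$-complexes}, Math. Z. 256 (2007).
\bibitem[Ki20]{Ki20} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).
\bibitem[KM95]{KM95} P. Kronheimer, T. Mrowka, \emph{Embedded surfaces and the structure of Donaldson's polynomial invariants}, J. Differential Geom. 41 (1995).
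\bibitem[KM10]{KM10} P. Kronheimer, T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).
\bibitem[KM11]{KM11} P. Kronheimer, T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).
\bibitem[Li06a]{Li06a} T.-J. Li, \emph{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. 74 (2006).
\bibitem[Li06b]{Li06b} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006).
\bibitem[LL01]{LL01} T.-J. Li, A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
\bibitem[LZ11]{LZ11} T.-J. Li, W. Zhang, \emph{Additivity and relative Kodaira dimensions}, arXiv:0904.4294.
\bibitem[Lu94]{Lu94} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
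\bibitem[MZ16]{MZ16} A. Minasyan, P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).
\bibitem[Mu97]{Mu97} V. Mu\~noz, \emph{Gluing formulae for Donaldson invariants for connected sums along surfaces}, Asian J. Math. 1 (1997).
\bibitem[Mu99]{Mu99} V. Mu\~noz, \emph{Ring structure of the Floer cohomology of $\Sigma\times S^1$}, Topology 38 (1999).
\bibitem[OAI26]{OAI26} OpenAI, \emph{The Singer conjecture in dimension four}, preprint (2026), github.com/openai/math.
\bibitem[Pa05]{Pa05} R. Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).
\bibitem[RS05]{RS05} D. Ruberman, N. Saveliev, \emph{Rohlin's invariant and gauge theory III. Homology 4-tori}, Geom. Topol. 9 (2005).
\bibitem[Si15]{Si15} S. Sivek, \emph{Donaldson invariants of symplectic manifolds}, Int. Math. Res. Not. (2015).
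\bibitem[Sm01]{Sm01} I. Smith, \emph{Lefschetz pencils and divisors in moduli space}, Geom. Topol. 5 (2001).
\bibitem[Ta96]{Ta96} C. Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Wi94]{Wi94} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994).
\end{thebibliography}

\end{document}
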